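\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\def\P{{\mathbb P}}
\def\k{{\bf k}}
\def\L{{\cal L}}
\def\D{{\cal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}{{\it Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{On the L\"uroth invariant of a nodal quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ottaviani and Sernesi proved that the L\"uroth hypersurface cuts the
discriminant of plane quartics in a reduced component of degree
$27\cdot 24$ and a double component of degree $27\cdot 30$. We deduce
this from the degree of the L\"uroth invariant by elementary
computations with binary forms. The main tool is a description of the
first component by a harmonic condition on a bitangent.
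\end{abstract}

\section*{Introduction}

The ground field $\k$ is algebraically closed of characteristic zero.
Five lines in $\P^2$, no three of them concurrent, form a
\emph{complete pentalateral}, whose \emph{vertices} are their ten
points of intersection. Let $\L\subset\P^{14}$ be the closure of the
set of nonsingular quartics which pass through the vertices of some
complete pentalateral. By a theorem of L\"uroth \cite{Lu}, $\L$ is an
irreducible hypersurface. Its equation $\Lambda$, the \emph{L\"uroth
invariant}, is invariant under SL$(3)$. Morley \cite{Mo} found that
\begin{equation}\label{E:54}
\deg\Lambda=54;
\end{equation}
modern proofs are in \cite{PT} and \cite{OS1}.

Let $\D\subset\P^{14}$ be the hypersurface of singular quartics, which
has degree $27$. Le Potier and Tikhomirov \cite{PT} showed that
$\L\cap\D$ has two components $\L_1$, $\L_2$ and that
$\deg(\L_2)_{red}=27\cdot15$. They left open the degree of $\L_1$,
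which does not follow from these facts and (\ref{E:54}) until the
multiplicities are known. Ottaviani and Sernesi settled the question in
\cite{OS2}, Theorem 0.1. We give a new proof of their theorem, which
also recovers the two facts just quoted from \cite{PT}.

\begin{theorem}\label{T:main}
The scheme $\L\cap\D$ has exactly two irreducible components $\L_1$ and
$\L_2$.

(i) $\L$ and $\D$ are transverse along $\L_1$, that is, at its general
point, and $\deg\L_1=27\cdot24$.

(ii) $\L_2$ has multiplicity two and $\deg(\L_2)_{red}=27\cdot15$.
Hence $\L_2$ is non reduced, of degree $27\cdot30$.
\end{theorem}

The proof in \cite{OS2} pulls $\L\cap\D$ back to a cubic surface and
counts points on the $27$ lines. It relies on the theory of the $36$
Cremona planes and of the involutory points developed in \cite{OS1}, on
Salmon's factorization of the discriminant of a net of quadrics, and on
the decomposition of $\L\cap\D$, obtained in \cite{PT} from moduli of
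sheaves. The only facts about $\L$ that we take from the literature are
L\"uroth's theorem and the number (\ref{E:54}). Both are also used in
\cite{OS2}.

We fix the singular point $o=(0:0:1)$ and work in the vector space $N$
of quartics
\[
F=fz^2+2gz+h,
\]
where $f,g,h$ are forms in $x,y$ of degrees $2,3,4$. We call a line
$z=\phi(x,y)$ a \emph{harmonic bitangent} of $F$ if $F(x,y,\phi)=q^2$
for a quadratic form $q$ apolar to $f$. In the general case this says
that the two contact points, seen from $o$, separate harmonically the
two tangents at $o$. Theorem \ref{T:main} is a consequence of the
following.

\begin{theorem}\label{T:factor}
Up to a nonzero constant, the restriction of $\Lambda$ to $N$ is
$P_1P_2^2$, where $P_1$ and $P_2$ are irreducible polynomials of
degrees $24$ and $15$. A quartic with an ordinary node at $o$ satisfies
$P_1=0$ if and only if it has a harmonic bitangent.
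\end{theorem}

The idea is to count weights instead of degrees, giving weights $0,1,2$
to the coefficients of $f,g,h$. The restriction of $\Lambda$ has weight
$36$. The factor $P_2$ is an explicit polynomial of weight $10$, and it
occurs at least twice. For fixed $f,g$ the locus $P_1=0$ is
parametrized by quadrics, and B\'ezout's theorem shows that $P_1$ has
weight at least $16$. Since $16+2\cdot10=36$, there is no room for a
further factor of positive weight, and one example excludes factors of
weight zero.

Several ingredients come from earlier work. The shape $P_1P_2^2$ was
anticipated by Morley; see the account in \cite{OS2}, \S3, and Remark
\ref{R:morley} below. The equation $P_2$ and the method of finding it
are due to Le Potier and Tikhomirov (\cite{PT}, \S\S7--9), who also
carry out a first order computation along $\L_2$, for the Barth map.
The description of $\L_2$ by three concurrent sides is in \cite{OS2},
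Remark 3.3. The harmonic condition is what the definition of the
involutory points (\cite{OS2}, \S1) becomes after projection to the
plane. The use of B\'ezoutians in Proposition \ref{P:first} is
Darboux's construction of Poncelet curves \cite{Da}. Our contribution
is the weight count, with the direct proofs that feed it, above all
Proposition \ref{P:P1}.

In the first section we collect standard facts about $N$. In the second
we exhibit two families in $N$ on which $\Lambda$ vanishes. In the
third we study their equations and prove both theorems.

\section{Quartics singular at a given point}\label{S:weights}

Let $S_d$ be the space of forms of degree $d$ in $x,y$. We identify
$F=fz^2+2gz+h$ with $(f,g,h)$, so that $N=S_2\oplus S_3\oplus S_4$ has
dimension $12$. The discriminant $\delta(ax^2+bxy+cy^2)=b^2-4ac$ is a
nondegenerate quadratic form on $S_2$. Two forms $f,q\in S_2$ are
\emph{apolar}, written $q\perp f$, if they are orthogonal with respect
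to it. The point $o$ is an ordinary node of $F$ exactly when
$\delta(f)\neq0$.

The stabilizer $G\subset{\rm GL}(3)$ of $o$ consists of the
substitutions
\[
(x,y)\mapsto M(x,y),\quad z\mapsto cz+\phi
\qquad (M\in{\rm GL}(2),\ c\in\k^*,\ \phi\in S_1).
\]
A \emph{semi-invariant} is a nonzero polynomial on $N$ which $G$
multiplies by a character. Since $G$ is connected, the irreducible
factors of a semi-invariant are semi-invariants, and so is the equation
of a $G$-stable hypersurface.

Give the coefficients of $f,g,h$ the \emph{weights} $0,1,2$. The
substitution $(x,y,z)\mapsto(sx,sy,tz)$ multiplies a monomial of degree
$d$ and weight $w$ in these coefficients by $s^{2d+w}t^{2d-w}$. Hence a
semi-invariant has a well defined degree $d$ and weight $w$, and its
character is
\begin{equation}\label{E:char}
(\det M)^{d+w/2}\,c^{\,2d-w}.
\end{equation}
A semi-invariant of weight $0$ depends only on $f$ and has no zeros on
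the dense orbit $\delta(f)\ne0$ of $S_2$. It is therefore a constant
times a power of $\delta(f)$.

The restriction $\Lambda_N$ of $\Lambda$ to $N$ is not zero, because
$\L\neq\D$. It is a semi-invariant whose character is a power of
$c\det M$. So $d+w/2=2d-w$, and by (\ref{E:54})
\begin{equation}\label{E:36}
\text{the weight of $\Lambda_N$ is }\ \tfrac23\deg\Lambda=36 .
\end{equation}

To pass from $N$ to $\D$ we use the incidence variety
\[
\widetilde\D=\{(p,[F])\in\P^2\times\P^{14}: F\text{ is singular at }p\}.
\]
It is a GL$(3)$-homogeneous bundle over $\P^2$ with fibre $\P(N)$ over
$o$. As is well known, the projection $\nu\colon\widetilde\D\to\D$ is
an isomorphism over the dense open set $\D^\circ\subset\D$ of quartics
whose only singularity is one ordinary node.

\section{Two families of singular L\"uroth quartics}\label{S:families}

The quartics through the vertices of a complete pentalateral with sides
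$\ell_0,\dots,\ell_4$ are the forms
\begin{equation}\label{E:penta}
\sum_{i=0}^4\lambda_i\prod_{j\neq i}\ell_j,\qquad \lambda_i\in\k .
\end{equation}
The general one is nonsingular at the vertices, hence everywhere by
Bertini's theorem. By density, $\Lambda$ vanishes on (\ref{E:penta})
for all constants $\lambda_i$ and all linear forms $\ell_i$.

\begin{definition}\rm
Let $Z_1\subset N$ be the closure of the set of quartics with
$\delta(f)\neq0$ which have a harmonic bitangent. Let $Z_2\subset N$ be
the closure of the set of quartics obtained from
\begin{equation}\label{E:Z2}
f\cdot(z^2-u^2)+2gz\qquad(f\in S_2,\ g\in S_3,\ u\in S_1)
\end{equation}
by the substitutions $z\mapsto z+\phi$, $\phi\in S_1$.
\end{definition}

Thus $Z_1$ is the closure of the image of the map
\[
\mu\colon X\to N,\qquad
\mu(f,g,\phi,q)=(f,\ g,\ q^2-f\phi^2-2g\phi),
\]
where
\[
X=\{(f,g,\phi,q)\in S_2\times S_3\times S_1\times S_2:\
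\delta(f)\neq0,\ q\perp f\}
\]
is irreducible of dimension $11$. Both $Z_1$ and $Z_2$ are irreducible
and $G$-stable.

\begin{prop}\label{P:first}
$\Lambda_N$ vanishes on $Z_1$.
\end{prop}

\proof
Take a general member of $Z_1$. Acting by $G$, we may assume that
$\phi=0$ and $q=xy$. Then $f=ax^2+by^2$ with $ab\ne0$, and by rescaling
$x$ and $y$ we can arrange that the coefficients of $x^3z$ and $y^3z$
are the opposites of those of $x^2z^2$ and $y^2z^2$. The quartic is now
a linear combination of
\begin{equation}\label{E:five}
x^2y^2,\quad x^2z(z-x-y),\quad x^2yz,\quad -xy^2z,\quad -y^2z(z-x-y).
\end{equation}

Let $A,B$ be polynomials of degree $\le5$ in one variable. Their
B\'ezoutian
\[
\frac{A(s)B(t)-A(t)B(s)}{s-t}
\]
is symmetric, of degree $\le4$ in each of $s,t$. So it is the value of
a unique quartic form $[A,B]$ at
\[
(x,y,z)=\bigl(1,\ st,\ (1+s)(1+t)\bigr).
\]
Suppose that $A$ has five distinct roots $r_i$. The expressions
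$(r_i-s)(r_i-t)$ are linear forms in $x,y,z$, any three of them
independent by Vandermonde's determinant. The vertices of this
pentalateral are the points $(s,t)=(r_i,r_j)$, $i<j$, and $[A,B]$
vanishes there. Hence $\Lambda([A,B])=0$, and by density this holds for
all $A,B$.

Now take $A=s^2(1+s)$. The choices $B=s^2$ and $B=(1+s)s^i$,
$i=0,1,3,4$, give the five quartics (\ref{E:five}), in that order. As
$[A,B]$ is linear in $B$, the invariant $\Lambda$ vanishes on their
span. \qed

\begin{prop}\label{P:second}
$\Lambda_N$ and its differential vanish on $Z_2$.
\end{prop}

\proof
It is enough to consider a quartic $F$ as in (\ref{E:Z2}), with $f,g,u$
general. Write $g=\ell_0\ell_1\ell_2$ with $\ell_i\in S_1$. In the sums
below $i$ runs over $0,1,2$, and $j,k$ are the other two indices. The
products $\ell_j\ell_k$ are a basis of $S_2$, so
$f=\sum\lambda_i\ell_j\ell_k$ for suitable $\lambda_i$. Then $F$ has
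the form (\ref{E:penta}), with $\ell_3=z+u$, $\ell_4=z-u$ and
$\lambda_3=\lambda_4=1$. Hence $\Lambda$ vanishes on $Z_2$.

Let $T$ be the kernel of the differential of $\Lambda$ at $F$. We must
show that $T\supset N$. By varying $g,f,u$ and replacing $z$ with
$z+\varepsilon\phi$, we see that $T$ contains
\[
S_3\,z,\qquad S_2\,(z^2-u^2),\qquad fu\,S_1,\qquad (fz+g)\,S_1,
\]
and hence also $gS_1$. In view of the first two spaces, it suffices to
prove that $T\supset S_4$.

We get one more vector in $T$ by moving the three concurrent sides.
Since $\dim S_1=2$, there are constants $c_0,c_1,c_2$, not all zero and
independent of $u$, such that
\[
\textstyle\sum c_i(\lambda_j\ell_k+\lambda_k\ell_j)=0 .
\]
Replace $\ell_i$ with $\ell_i+\varepsilon c_iz$, $i=0,1,2$, in
(\ref{E:penta}). To first order $f$ does not change, and $g$ changes by
$\varepsilon ez$, where $e=\sum c_i\ell_j\ell_k$. Thus $ez^2\in T$, and
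so $eu^2\in T$. The form $e$ is not a multiple of $f$. Otherwise the
$c_i$ would be proportional to the $\lambda_i$, giving
$\sum\lambda_j\lambda_k\ell_i=0$, which is false for general $f$.

We claim that the sum $fuS_1+gS_1+\k\,eu^2$ is direct, so that it has
dimension $5$ and equals $S_4$. In a linear relation the coefficient of
$g$ is divisible by $u$. After division by $u$ the relation reads
\[
f\alpha+\beta g+\gamma eu=0,\qquad \alpha\in S_1,\quad\beta,\gamma\in\k .
\]
Evaluate it at the two zeros $p,p'$ of $f$. The form $g$ vanishes at
neither and $e$ does not vanish at both, so the determinant
$g(p)e(p')u(p')-g(p')e(p)u(p)$ is nonzero for general $u$. Hence
$\beta=\gamma=0$, and then $\alpha=0$. \qed

\section{The two equations and the proofs of the theorems}\label{S:proofs}

\begin{prop}\label{P:P1}
$Z_1$ is a hypersurface, and its irreducible equation $P_1$ has weight
at least $16$. Every member of $Z_1$ with $\delta(f)\ne0$ has a
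harmonic bitangent.
\end{prop}

\proof
Fix $f,g$ with $\delta(f)\neq0$ and homogenize $\mu$. This gives a map
from $\P^4=\P(\k\oplus S_1\oplus f^\perp)$ to $\P^5=\P(\k\oplus S_4)$,
\[
\mu_{f,g}(t:\phi:q)=(t^2:\ q^2-f\phi^2-2tg\phi).
\]
It has no base points: $f$ is not a square, so $q^2=f\phi^2$ forces
$\phi=q=0$. Hence $\mu_{f,g}$ is a finite morphism, and
$\dim Z_1=\dim X=11$. As $(f,g)$ varies, these maps form a morphism
from a $\P^4$-bundle to a $\P^5$-bundle, whose image is closed. The
part of this image with nonzero first coordinate is $\mu(X)$. So
$\mu(X)$ is closed in $\{\delta(f)\neq0\}$, which is the last
assertion.

Next we show that the fibre of $\mu$ through a general point of $X$
consists only of the two points $(f,g,\phi,\pm q)$. After a
substitution $z\mapsto z+\phi$ we may take the point to be $(f,g,0,q)$,
with $f,g,q$ general. Suppose that $(f,g,\phi,q')$ has the same image,
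so that
\[
(q'-q)(q'+q)=\phi\,(f\phi+2g).
\]
If $\phi=0$, then $q'=\pm q$. If $\phi\neq0$, then, changing the sign
of $q'$ if necessary, we have $q'-q=\phi\chi$ with $\chi\in S_1$.
Therefore
\[
\phi\chi\perp f,\qquad 2g=\chi\,(2q+\phi\chi)-f\phi .
\]
The first condition defines a threefold in $S_1\times S_1$. For fixed
$f$ and $q$, the second then confines $g$ to a subset of dimension at
most $3$ of $S_3$. This is impossible, because $g$ is general and
$\dim S_3=4$.

So for general $(f,g)$ the morphism $\mu_{f,g}$ has degree $2$ onto its
image. Since it is given by quadrics without base points, the image is
a hypersurface of degree $2^4/2=8$. The nonzero polynomial
$h\mapsto P_1(f,g,h)$ vanishes on the affine part of this hypersurface.
Thus $P_1$ has degree at least $8$ in $h$, and weight at least $16$.
\qed

Let $R$ be the determinant of the linear map
\[
S_2\oplus S_1\to S_4,\qquad(\psi,\phi)\mapsto f\psi+2g\phi .
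\]
Up to a constant it is the resultant of $f$ and $g$, an irreducible
polynomial of degree $5$ and weight $2$. On the open set $R\neq0$ of
$N$ we can write in a unique way
\[
h=f\psi+2g\phi .
\]
By Cramer's rule the coefficients of $R\psi$ and $R\phi$ are
polynomials on $N$.

\begin{prop}[cf.\ \cite{PT}, \S\S7--9]\label{P:P2}
$Z_2$ is a hypersurface, and its irreducible equation is
\[
P_2=R^3\,\delta(\psi+\phi^2),
\]
of degree $15$ and weight $10$.
\end{prop}

\proof
Put $\theta=\psi+\phi^2$ and $g'=g-f\phi$. Then
\[
F=f\cdot\bigl((z+\phi)^2+\theta\bigr)+2g'\cdot(z+\phi),
\]
and $(f,g',\phi,\theta)$ are coordinates on the open set $R\neq0$,
subject only to the condition that $f$ and $g'$ be coprime. On this set
$Z_2$ is therefore the hypersurface with irreducible equation
$\delta(\theta)=0$.

Since $\delta(\phi^2)=0$, the expression $\delta(\psi+\phi^2)$ has
degree at most $3$ in $(\psi,\phi)$, so $P_2$ is a polynomial. The
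coefficients of $\theta$ have degree $0$ and weight $2$. Hence $P_2$
has degree $3\cdot5=15$ and weight $3\cdot2+4=10$.

It remains to check that $R$ does not divide $P_2$. Take $f=xy$,
$2g=x^3+ty^3$, $h=y^4$. Then $R$ is a nonzero constant times $t$, while
$\psi=-x^2/t$, $\phi=y/t$ and $\delta(\theta)=4/t^3$. So $P_2$ is a
nonzero constant on this family, also at $t=0$, where $R$ vanishes.
\qed

\emph{Proof of Theorem \ref{T:factor}.}
The irreducible polynomials $P_1,P_2$ have different weights, so they
are coprime. By Propositions \ref{P:first} and \ref{P:second}, the
product $P_1P_2^2$ divides $\Lambda_N$. This product has weight at
least $16+2\cdot10=36$, which by (\ref{E:36}) is the weight of
$\Lambda_N$. Hence $P_1$ has weight exactly $16$ and the quotient has
weight $0$. Up to a nonzero constant, we obtain
\begin{equation}\label{E:almost}
\Lambda_N=P_1P_2^2\,\delta(f)^m\qquad\text{for some }m\ge0 .
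\end{equation}

To prove that $m=0$, consider
\[
F=(xz+y^2)^2-y^2z^2,\qquad (f,g,h)=(x^2-y^2,\ xy^2,\ y^4).
\]
Here $\delta(f)\neq0$, $R\neq0$ and $h=-y^2f+xg$. So
$\psi+\phi^2=x^2/4-y^2$ and $P_2(F)\neq0$. If $P_1(F)=0$, then $F$ has
a harmonic bitangent by Proposition \ref{P:P1}, which means that
\[
F(x,y,sx+ty)=(ax^2+bxy+ay^2)^2
\]
for some $s,t,a,b\in\k$. Comparing coefficients, we get
\[
a^2=s^2=1-t^2,\qquad ab=st=t-st,\qquad 2a^2+b^2=t^2+2s-s^2 .
\]
The first two groups of equations exclude $s=0$ and give $b^2=t^2$. The
third then gives $s=2/3$, and the second gives $t=0$, contradicting the
first. Thus $\Lambda(F)\neq0$ by (\ref{E:almost}).

By SL$(3)$-invariance, $\Lambda$ takes the same nonzero value on all
the quartics
\[
F(x/\tau,y,\tau z)=(xz+y^2)^2-\tau^2y^2z^2,
\]
and hence on their limit $(xz+y^2)^2$. This double conic lies in $N$
and has $f=x^2$, so $\delta(f)=0$. Therefore $m=0$, and
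$\deg P_1=54-2\cdot15=24$. The assertion about bitangents follows from
the definition of $Z_1$ and Proposition \ref{P:P1}. \qed

\emph{Proof of Theorem \ref{T:main}.}
The GL$(3)$-translates of $\P(Z_i)$ sweep out a prime divisor $E_i$ in
the homogeneous bundle $\widetilde\D$. By Theorem \ref{T:factor},
\begin{equation}\label{E:div}
\nu^*\L=E_1+2E_2 .
\end{equation}
The polynomials $P_1$ and $P_2$ have degrees $24,15$ and weights
$16,10$. So $P_1^5/P_2^8$ has degree and weight zero, and by
(\ref{E:char}) it is a $G$-invariant rational function on $\P(N)$. It
extends to a GL$(3)$-invariant rational function on $\widetilde\D$,
whose divisor is $5E_1-8E_2$. Let $H$ be the pullback by $\nu$ of the
hyperplane class, and put $d_i=E_i\cdot H^{12}$. Since $\nu$ is
birational, $H^{13}=27$. Thus
\[
d_1+2d_2=27\cdot54,\qquad 5d_1=8d_2,
\]
which gives $d_1=27\cdot24$ and $d_2=27\cdot15$.

We check that each $\nu(E_i)$ meets $\D^\circ$. Fix $f$ with
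$\delta(f)\neq0$, and fix $h\neq0$ of the form $q^2$ with $q\perp f$ if
$i=1$, or of the form $-fu^2$ if $i=2$. Then $fz^2+2gz+h$ lies in $Z_i$
for every $g$, and has an ordinary node at $o$. Apart from $o$, the
linear system spanned by $fz^2+h$ and $S_3z$ has only the finitely many
base points $z=h=0$, and a general $gz$ is nonsingular at those. By
Bertini's theorem its general member is singular only at $o$, so it
lies in $\D^\circ$.

Since $\nu$ is an isomorphism over $\D^\circ$, the varieties $\nu(E_1)$
and $\nu(E_2)$ are distinct and have degrees $d_1$ and $d_2$. By
(\ref{E:div}) they are the supports of the only components $\L_1$,
$\L_2$ of $\L\cap\D$, and the multiplicities are $1$ and $2$. This
proves (ii) and the degree in (i). Finally, multiplicity one means that
the scheme $\L\cap\D$ is nonsingular of codimension two at a general
point of $\L_1$. At such a point $\L$ and $\D$ are both nonsingular and
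have different tangent hyperplanes. \qed

\begin{remark}\rm
Only the inequality $\deg\Lambda\le54$ is needed from (\ref{E:54}). The
four propositions do not use the degree of $\Lambda$, and they give
$\frac23\deg\Lambda\ge36$, which is the opposite inequality.
\end{remark}

\begin{remark}\label{R:morley}\rm
As reported in \cite{OS2}, \S3, Morley suggested that modulo the
discriminant $\Lambda$ equals $I_{24}I_{15}^2$, for invariants of
ternary quartics of degrees $24$ and $15$. Computer calculations in
\cite{OS2} and \cite{BLRS} show that neither invariant exists. Theorem
\ref{T:factor} says that the factorization does hold once the singular
point is marked, with semi-invariants of $G$ in place of invariants of
SL$(3)$.
\end{remark}

\end{document}
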